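\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathcal{R}_0}
\newcommand{\Rl}{\mathcal{R}_0^{\rm low}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Persistence without endemic equilibria in the diffusive SIS model with mass-action, for all unequal diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When susceptible and infected individuals diffuse at the same rate, the basic reproduction number $\Rz$ decides the fate of every solution of the SIS model with mass-action. We prove that equal rates are the only ones with this property. On every smooth bounded domain, and for every pair of unequal diffusion rates, there are smooth time-independent transmission and recovery rates for which $\Rz<1$ and no endemic equilibrium exists, yet the disease persists along any prescribed number of stable periodic solutions. This happens even below the threshold of Castellano and Salako, where no diffusion rate of the susceptibles admits an endemic equilibrium. Stable periodic solutions also occur with $\Rz>1$ for all unequal rates.
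\end{abstract}

\section{Introduction}

Programs against an infectious disease usually aim to bring its basic reproduction number below one. For a well-mixed SIS model this is exactly the right target: the infection disappears below the threshold and settles at an endemic level above it. Real populations move through uneven environments, and one would like to know when the rule remains valid.

Allen et al.\ \cite{Allen} studied this question for a diffusive SIS model with frequency-dependent transmission. In their model, a reproduction number below one forces extinction for all diffusion rates. Deng and Wu \cite{DW} considered the mass-action model
\begin{equation}\label{sis}
\begin{cases}
S_t=d_S\Delta S+\gamma I-\beta SI & x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta SI-\gamma I & x\in\Omega,\ t>0,\\
0=\partial_{\vec n}S=\partial_{\vec n}I & x\in\partial\Omega,\ t>0,\\
N=\int_\Omega(S+I).
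\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a smooth bounded domain, $S$ and $I$ are the densities of susceptible and infected individuals, and $d_S,d_I>0$ are their diffusion rates. The transmission rate $\beta(x)$ and the recovery rate $\gamma(x)$ are positive and H\"older continuous on $\overline\Omega$. Deng and Wu introduced the reproduction number $\Rz$ of \eqref{sis}. For $d_S=d_I$ they proved that the disease-free equilibrium is globally attractive if $\Rz\le1$, and that an endemic equilibrium (EE) is globally attractive if $\Rz>1$. For $d_S\ge d_I$ an EE exists exactly when $\Rz>1$, and it is unique (see also \cite[Theorem 2.3]{CS}).

For unequal rates, much of the later work concerns the equilibria; see \cite{WZ,CS22,CS}. Castellano and Salako \cite{CS} discovered that, for small $d_S$, an EE can exist although $\Rz<1$. They found the sharp number $\Rl\le1$ at or below which no value of $d_S$ admits an EE. They also showed that $\Rz=1$ is the exact threshold for the existence of an EE as soon as $d_S$ exceeds some number $d_{\rm low}<d_I$. Salako and Wu \cite{SW} obtained related results on networks, with several sufficient conditions for extinction.

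These results leave the dynamical question open. \emph{Must the disease die out when there is no EE? In particular, does $\Rz<1$ imply extinction in the natural case $d_S>d_I$, where the sick move less than the healthy?} We show that the answer is no for every pair $d_S\ne d_I$ and on every domain (Theorem \ref{T1}). The other half of the threshold rule fails in the same generality (Theorem \ref{T2}).

The closest earlier result on oscillations that we know is due to Li, Song, Zhang and Zhou \cite{LSZZ}. For the frequency-dependent model on an interval, and for a suitable $d_I>d_S$, they obtain small periodic solutions by Hopf bifurcation from the EE. In Theorem \ref{T1} there is no EE to bifurcate from, the ratio $d_S/d_I$ is prescribed, and the periodic solutions are stable.

Our construction uses three known ideas. The first is that coupled sinks can sustain a population if their growth rates fluctuate in time \cite{JY,HSV,Kat}. In those works the fluctuations are imposed; here the epidemic generates them. The second is that a medium with a strong drift can be stable and still amplify an incoming signal \cite{Dei}. The third is the reduction of a parabolic equation with high-contrast diffusivity to a chain of compartments \cite{Fus,CP}. The diffusivities in \eqref{sis} are constant, so we produce the contrast through the choice of $\gamma$.

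Section \ref{main} contains the results. Section \ref{prelim} reduces \eqref{sis} to a chain of equations on a small sphere, and Section \ref{proofs} constructs the chain and proves the theorems. The Appendix supplies the parameters of the underlying linear oscillator.

\section{Main Results}\label{main}

We write $\overline g=|\Omega|^{-1}\int_\Omega g$ and, as in \cite{DW,CS},
\[
\mathcal R_1=\sup_{\varphi\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\beta\varphi^2}{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)},\qquad
\Rz=\frac{N}{|\Omega|}\mathcal R_1,\qquad l^*=\frac1{\mathcal R_1}.
\]
For $l>l^*$ the logistic problem
\begin{equation}\label{logistic}
d_I\Delta U+(\beta(l-U)-\gamma)U=0\ \text{ in }\Omega,\qquad \partial_{\vec n}U=0\ \text{ on }\partial\Omega
\end{equation}
has a unique positive solution $U^l$, and $U^l<l$. Put $U^{l^*}=0$. The threshold of \cite{CS} is
\[
\Rl=\mathcal R_1\inf_{l\ge l^*}\overline{(l-U^l)}\le1 .
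\]
Every EE has the form $(l-U^l,\,d_SU^l/d_I)$ with $l>l^*$ \cite[Lemma 3.3]{CS}. Hence there is no EE, for any $d_S$, when $\Rz\le\Rl$.

A nonconstant periodic solution of \eqref{sis} is called \emph{stable} if, among perturbations that preserve $N$, the Floquet multiplier $1$ is algebraically simple and all other multipliers lie in the open unit disk. Its orbit then attracts, exponentially and with asymptotic phase, all solutions with the same $N$ that start uniformly close to it. It also continues to a stable periodic solution under small changes of the parameters \cite[Sections 8.2--8.3]{Henry}.

\subsection{Persistence in the absence of endemic equilibria}

\begin{tm}\label{T1}
Let $\Omega$ be any smooth bounded domain, and let $d_S\ne d_I$, $N>0$ and an integer $n_0\ge1$ be given. There are positive functions $\beta,\gamma\in C^\infty(\overline\Omega)$ such that:
\begin{itemize}
\item[\rm(i)] $\Rz<\Rl\le1$. In particular \eqref{sis} has no EE, and it still has none if $d_S$ is replaced by any other positive number.
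\item[\rm(ii)] System \eqref{sis} has at least $n_0$ stable, strictly positive periodic solutions with distinct orbits.
\end{itemize}
The inequality $\Rz<1$, the absence of an EE of \eqref{sis}, and property {\rm(ii)} survive small perturbations of $d_S,d_I,N$, and of $\beta,\gamma$ in a H\"older norm.
\end{tm}

Thus $\liminf_{t\to\infty}\min_{\overline\Omega}I>0$ for an open set of initial data, although the only equilibrium is disease-free and linearly stable.

\subsection{The threshold rule characterizes equal diffusion rates}

\begin{tm}\label{T2}
Let $\Omega$, $d_S\ne d_I$, $N$ and $n_0$ be as in Theorem \ref{T1}. There are positive $\beta,\gamma\in C^\infty(\overline\Omega)$ such that $\Rz>1$ and \eqref{sis} has at least $n_0$ stable, strictly positive periodic solutions with distinct orbits.
\end{tm}

For $d_S>d_I$ the EE is then unique but not globally attractive. With the theorem of Deng and Wu we obtain a complete classification.

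\begin{cor}\label{C1}
Fix $\Omega$ and $d_S,d_I>0$. The following are equivalent, where {\rm(b)--(d)} refer to all $\beta,\gamma,N$ and all positive solutions of \eqref{sis}.
\begin{itemize}
\item[\rm(a)] $d_S=d_I$.
\item[\rm(b)] If $\Rz<1$, then $I\to0$ as $t\to\infty$.
\item[\rm(c)] If there is no EE, then $I\to0$ as $t\to\infty$.
\item[\rm(d)] If $\Rz>1$, then $(S,I)$ converges to an EE.
\end{itemize}
\end{cor}

\subsection*{Conclusion.}
The bifurcation diagram of the equilibria does not determine whether the disease is eradicated. Neither $\Rz<1$ nor $\Rz<\Rl$ suffices once the diffusion rates differ, however slightly and in whichever direction. The theorems of \cite{CS} about equilibria are unaffected, but they cannot be read as extinction criteria, even for $d_S>d_{\rm low}$.

The mechanism is the following. If $d_S\ne d_I$, rapid changes in the number of infected individuals in a thin layer make the nearby susceptible density swing above $N/|\Omega|$. A pair of neighboring layers, which could not sustain the disease at the constant density $N/|\Omega|$, grows on these swings. Its output is amplified, delayed, and returned to the first layer.

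In our examples $\beta$ and $\gamma$ vary strongly across a thin shell, and we obtain no lower bound on the gap $\Rl-\Rz$. We do not know whether some positive constant depending only on $d_S/d_I$ and $\Omega$ has the property that every smaller $\Rz$ forces extinction.

\section{Preliminary Results}\label{prelim}

Throughout, $\theta=d_S/d_I-1\ne0$, and all problems in $\Omega$ carry Neumann conditions.

\subsection{A change of variables}

Let $\phi>0$, $a$ and $\beta$ be smooth, with $\phi=1$ near $\partial\Omega$, and let $K,\tau$ be constants. Set
\begin{equation}\label{change}
S=K+z-\phi u,\quad I=\frac{d_S}{d_I}\phi u,\quad \gamma=\beta K-a+d_I\frac{\Delta\phi}{\phi},\quad N=|\Omega|(K+\tau).
\end{equation}
Then $S+I=K+z+\theta\phi u$ and $d_SS+d_II=d_S(K+z)$. So \eqref{sis} is equivalent to
\begin{equation}\label{uz}
\begin{cases}
\phi^2u_t=d_I\nabla\cdot(\phi^2\nabla u)+\phi^2u\,\big(a+\beta(z-\phi u)\big),\\
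(z+\theta\phi u)_t=d_S\Delta z,\qquad \overline{z+\theta\phi u}=\tau .
\end{cases}
\end{equation}
This system does not contain $K$, which we choose at the end to make $\gamma$ and $S$ positive. When $\beta,\gamma>0$, the substitution $\varphi=\phi u$ shows that $K+\zeta<l^*$ if and only if the form
\begin{equation}\label{Q}
Q_\zeta(u)=\int_\Omega\phi^2\big(d_I|\nabla u|^2-(a+\beta\zeta)u^2\big)
\end{equation}
is positive definite. Likewise, $K+\zeta>l^*$ if $Q_\zeta$ takes a negative value.

\subsection{Chains on a sphere}

Fix $x_0\in\Omega$ and $0<2\ell<{\rm dist}(x_0,\partial\Omega)$. Let $\rho=|x-x_0|-\ell$ if $n\ge2$, and $\rho=x-x_0$ if $n=1$. Let $\Sigma=\{\rho=0\}$. We identify the nearby level sets $\Sigma_\rho$ with $\Sigma$ by radial projection, and write $u(\rho)$ for the trace of $u$ on $\Sigma_\rho$. For $n=1$, $\Sigma$ is a point, $|\Sigma|=1$ and $\Delta_\Sigma=0$. Put
\[
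\D=\partial_t-d_I\Delta_\Sigma,\qquad \mathcal S_\nu=\{\lambda\in\mathbb C:|\arg(\lambda+\nu)|<3\pi/4\},
\]
where $\nu>0$ is small and may be decreased without mention. For $|\rho|,|\rho'|\le\ell/2$ let
\[
\Lambda_{\rho\rho'}(\lambda)g=\big[\lambda(\lambda-d_S\Delta)^{-1}(g\,\delta_{\Sigma_{\rho'}})\big](\rho),\qquad\Lambda=\Lambda_{00}.
\]
The singularity at $\lambda=0$ is removable, and $\Lambda(0)g=|\Omega|^{-1}\int_\Sigma g$.

\begin{lem}\label{Lam}
For each integer $i\ge0$, $\Lambda_{\rho\rho'}$ is holomorphic on $\mathcal S_\nu$ with values in the bounded operators on $H^i(\Sigma)$, and its norm is at most $C(1+|\lambda|)^{1/2}$. It is norm continuous in $(\rho,\rho')$, uniformly for bounded $\lambda$.
\end{lem}

\begin{proof}
Let $Z=\lambda(\lambda-d_S\Delta)^{-1}(g\delta_{\Sigma_{\rho'}})$. For $|\lambda|\ge1$ put $e^2=|\lambda|\|Z\|_2^2+\|\nabla Z\|_2^2$. The trace inequality gives $\|Z(\rho)\|_{L^2(\Sigma)}\le C|\lambda|^{-1/4}e$. Testing the equation with $Z$ then gives $e\le C|\lambda|^{3/4}\|g\|_{L^2(\Sigma)}$, which is the bound for $i=0$.

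For bounded $\lambda$, the operator $\lambda(\lambda-d_S\Delta)^{-1}$ is bounded from $(H^1)^*$ to $H^1$. The trace at $\rho$ is a norm continuous function of $\rho$ as a map $H^1(\Omega)\to L^2(\Sigma)$. This gives the remaining claims for $i=0$.

For $i>0$, multiply $Z$ by a radial cutoff equal to one on $|\rho|\le2\ell/3$, and apply rotation fields, which commute with $\Delta$. The error is supported where $Z$ solves the homogeneous equation, so it is bounded in every Sobolev norm by $C\|Z\|_2$. Induction on $i$ completes the proof.
\end{proof}

By a \emph{chain} we mean a system on $\Sigma$ of the form
\begin{equation}\label{chain}
\begin{cases}
\D v_j=\alpha_j^-(v_{j-1}-v_j)+\alpha_j^+(v_{j+1}-v_j)+b_jv_j(z+a_j-v_j),& 1\le j\le m,\\
z=\tau-\theta\kappa\Lambda(\partial_t)v_m,
\end{cases}
\end{equation}
with $v_0=v_{m+1}=0$ and constants $\kappa>0$, $\alpha_j^\pm\ge0$, $b_j\ge0$, $b_m=0$. The last line means that $z$ is the trace on $\Sigma$ of a solution of
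\[
z_t=d_S\Delta z-\theta\kappa\,\partial_tv_m\,\delta_\Sigma\ \text{ in }\Omega,\qquad \overline z+\theta\kappa|\Omega|^{-1}\int_\Sigma v_m=\tau .
\]
We put $\bar\kappa=\kappa|\Sigma|/|\Omega|$. The chain is \emph{symmetric} if $\alpha_j^-=g_{j-1}/p_j$ and $\alpha_j^+=g_j/p_j$, with positive numbers $p_j,g_j$ and $g_0=g_m=d_I$. We then set, for $v\in\mathbb R^m$,
\[
q_\zeta(v)=\sum_{j=0}^mg_j(v_{j+1}-v_j)^2-\sum_{j=1}^mp_jb_j(\zeta+a_j)v_j^2 .
\]

\subsection{Perturbation of stable cycles}

We call a nonconstant periodic solution $X$ of one of our autonomous systems a \emph{stable cycle} if the linearized system, including the linearized population constraint, has the following two properties, where $Y$ denotes functions with the period of $X$:
\begin{itemize}
\item every solution $e^{\lambda t}Y$ with $\re\lambda\ge0$ is a multiple of $\dot X$;
\item there is no solution $t\dot X+Y$.
\end{itemize}
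For \eqref{sis} the period map is compact, so this is the stability defined in Section \ref{main}.

Fix an integer $\sigma>n/2+1$ and write $H^\sigma=H^\sigma((\mathbb R/2\pi\mathbb Z)\times\Sigma)$. Both $H^\sigma$ and $H^{\sigma-1}$ are algebras of continuous functions. After rescaling time and inverting the linear part, the solutions of period $2\pi/\omega$ of each system below are described by an equation
\begin{equation}\label{fp}
X=\Phi(X,\omega):=X_*+\K(\omega\partial_t)\F(X).
\end{equation}
The unknown lies in a finite product of copies of $H^\sigma$ or $C([0,1];H^\sigma)$, $X_*$ is constant, and $\F$ is a smooth pointwise nonlinearity. The function $\K$ is bounded and holomorphic on $\mathcal S_\nu$, and $\K(\lambda+\omega\partial_t)$ acts on the $k$th Fourier coefficient by $\K(\lambda+ik\omega)$. Parabolic regularity makes all the solutions we meet smooth.

Put $L(\lambda)=\K(\lambda+\omega\partial_t)\F'(X)$. Solutions $e^{\lambda t}Y$ of the linearized system correspond to null vectors of $\Id-L(\lambda)$. Solutions $t\dot X+Y$ correspond to solutions of $(\Id-L(0))Y=L'(0)\dot X$. Moreover, $\lambda$ matters only modulo $i\omega$. Thus $X$ is a stable cycle exactly when, in the half-strip $\re\lambda\ge0$, $|\im\lambda|\le\omega/2$, the only characteristic value of $\Id-L$ is $0$, with multiplicity one.

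We use the operator Rouch\'e theorem \cite{GS}: for a holomorphic Fredholm family that is invertible on a circle, the total multiplicity of the characteristic values inside the circle is unchanged by uniformly small holomorphic perturbations.

\begin{lem}\label{persist}
Let $(X_0,\omega_0)$ be a stable cycle of \eqref{fp}. Assume that $\K(\lambda+\omega_0\partial_t)$ is compact and tends to zero in norm as $\re\lambda\to\infty$. Let a family of autonomous systems be described near $(X_0,\omega_0)$, in the above sense, by maps $\Phi_\eps$ and holomorphic families $L_\eps$, with $L_\eps(0)=\partial_X\Phi_\eps$. Suppose that, uniformly near $(X_0,\omega_0)$,
\[
\Phi_\eps\to\Phi\ \text{ in }C^1,\qquad L_\eps(\lambda)\to L(\lambda)\ \text{ uniformly for }\re\lambda>-\nu/2,\ |\im\lambda|<\omega_0 .
\]
Then for small $\eps$ the perturbed system has a stable cycle $(X_\eps,\omega_\eps)\to(X_0,\omega_0)$. The convergence hypotheses hold if $\F_\eps\to\F$ in $C^1$ and $\K_\eps\to\K$ uniformly on $\mathcal S_\nu$.
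\end{lem}

\begin{proof}
At a solution, $\partial_\omega\Phi=L'(0)\dot X$, with the dot taken in rescaled time. The operator $\Id-L(0)$ is Fredholm of index zero, its kernel is spanned by $\dot X_0$, and its range does not contain $L'(0)\dot X_0$. Hence the map
\[
(X,\omega)\mapsto\big(X-\Phi(X,\omega),\ \langle X-X_0,\dot X_0\rangle_{L^2}\big)
\]
has an invertible derivative at $(X_0,\omega_0)$. Its zero persists under $C^1$ perturbations.

In the half-strip, $\Id-L$ has a uniformly bounded inverse outside a small disk around $0$, so the same is true of $\Id-L_\eps$. By Rouch\'e's theorem the disk contains one characteristic value of $\Id-L_\eps$, of multiplicity one. It is $0$, by translation invariance.

For the last assertion, Cauchy's estimate in the sector gives uniform convergence of $k\K_\eps'(ik\omega)$, which controls $\partial_\omega\Phi_\eps$.
\end{proof}

\subsection{Realizing a symmetric chain by thin layers}

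Fix a symmetric chain and a small $h>0$. Take consecutive intervals $J_1,\dots,J_m$ in the variable $\rho$, with left endpoints $\rho_1=0<\rho_2<\dots<\rho_m$. Their lengths are $|J_j|=h^3$ for $j<m$ and $|J_m|=h\kappa^2/p_m$. The gap between $J_j$ and $J_{j+1}$ has length $d_Ih/g_j$. Let $\rho_+=O(h)$ be the right endpoint of $J_m$.

Choose a smooth function $\phi=\phi(\rho)\ge1$, equal to one outside the $J_j$, as follows.
\begin{itemize}
\item For $j<m$, $\phi=1$ on the first half of $J_j$, and $h\int_{J_j}\phi^2d\rho=p_j$.
\item On $J_m$, $\phi\le p_m/(\kappa h)$, with equality except within distance $h^3$ of the endpoints.
\end{itemize}
With $w=h\phi^2$ we have, as $h\to0$,
\begin{equation}\label{layers}
\int_{J_j}w\,d\rho\to p_j,\qquad\int_{J_j}\frac{d\rho}w=O(h^2),\qquad\int_{J_j}\phi\,d\rho\to\begin{cases}\kappa,&j=m,\\0,&j<m.\end{cases}
\end{equation}
Let $\chi=\chi(\rho)\in[0,1]$ be smooth, with $\chi=0$ on $[0,\rho_+]$ and $\{\chi<1\}=(-h^2,\rho_++h^2)$. Fix $0\le e\in C_c^\infty(0,1/2)$ with integral one. For $j<m$ put $y_j=(\rho-\rho_j)/h^3$ and $e_j=h^{-3}e(y_j)$. Define
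\begin{equation}\label{coeff}
\beta_h=\frac1h\sum_{j<m}p_jb_je_j,\qquad a_h=-\frac{d_I}{h^2}\chi+\frac1h\sum_{j<m}p_jb_ja_je_j,
\end{equation}
and
\[
\E(u)=\int_\Omega w\big(|\nabla u|^2+h^{-2}\chi|u|^2\big).
\]

\begin{lem}\label{thin}
Consider \eqref{uz} and \eqref{Q} with this $\phi$, with $a=a_h$ and $\beta=\beta_h$, for small $h$.
\begin{itemize}
\item[\rm(i)] Each stable cycle of the chain with all $v_j>0$ gives a stable cycle of \eqref{uz} with $u>0$. After the period is rescaled, its restriction to $J_j$, $j<m$, tends uniformly to $(v_j,z)$.
\item[\rm(ii)] If $q_\zeta$ is positive definite, then $hQ_\zeta\ge c\,\E$ for some $c>0$. If $q_\zeta$ takes a negative value, so does $Q_\zeta$.
\end{itemize}
\end{lem}

\begin{proof}
For data $f=(f_j)_{j<m}$ on $[0,1]\times\Sigma$ and $\lambda\in\mathcal S_\nu$, consider
\begin{equation}\label{lin}
\begin{aligned}
&\lambda wu-d_I\nabla\cdot(w\nabla u)+d_Ih^{-2}\chi wu=\sum_{j<m}e_jf_j(y_j),\\
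&z=-\theta\lambda(\lambda-d_S\Delta)^{-1}(\phi u).
\end{aligned}
\end{equation}
Let $\K_h(\lambda)f$ consist of the restrictions of $(u,z)$ to the $J_j$, $j<m$, as functions of $y_j$. Since $\phi=1$ on the support of $e_j$, system \eqref{uz} takes the form \eqref{fp} with
\[
\K=\K_h,\qquad\F_j(u,z)=p_jb_ju(z+a_j-u).
\]
The chain takes the same form, with the same $\F$ and with $\K_0(\lambda)f=(v_j,-\theta\kappa\Lambda(\lambda)v_m)_{j<m}$. Here $v$ solves
\begin{equation}\label{lin0}
p_j(\lambda-d_I\Delta_\Sigma)v_j-g_{j-1}(v_{j-1}-v_j)-g_j(v_{j+1}-v_j)=\int_0^1ef_j\,dy,
\end{equation}
with $f_m=0$. Put $M=1+|\lambda|$. By Lemma \ref{Lam}, $\|\K_0(\lambda)\|\le CM^{-1/2}$, and $\K_0(\lambda+\omega\partial_t)$ is compact. We claim that, for $0\le i\le\sigma$,
\begin{equation}\label{conv}
\sup_{\lambda\in\mathcal S_\nu}\|\K_h(\lambda)-\K_0(\lambda)\|_{L^2(0,1;H^i(\Sigma))\to C([0,1];H^i(\Sigma))}\to0 .
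\end{equation}
In Steps 1 and 2, $\|\cdot\|$ denotes the $L^2$ norm over $\Sigma$ or over $[0,1]\times\Sigma$. Constants are independent of $h$ and $\lambda$ unless stated otherwise.

\smallskip
\noindent{\bf Step 1. Energy estimates.}
We have
\begin{equation}\label{poinc}
\int_\Omega(w+h^{-1})|u|^2\le C\E(u),\qquad\|u(\rho)-u(\rho')\|\le Ch\,\E(u)^{1/2}\quad(\rho,\rho'\in J_j).
\end{equation}
The second inequality follows from \eqref{layers} and Cauchy--Schwarz. The first is clear on $\{\chi=1\}$. On the remaining shell, which has width $O(h)$, the integral of $w+h^{-1}$ along each normal line is bounded, and on that line
\[
\sup|u|^2\le C\int_{-\ell/2}^{\ell/2}\big(h|u_\rho|^2+h^{-1}\chi|u|^2\big)d\rho .
\]

Let $\tn u^2=M\int_\Omega w|u|^2+\E(u)$, and let $B_\lambda$ be the sesquilinear form of the first equation in \eqref{lin}. By \eqref{poinc}, $|B_\lambda(u,u)|\ge c\tn u^2$ on $\mathcal S_\nu$. Also $\|u(\rho)\|\le C(M^{-1/2}+h)\tn u$ on the layers. So the solution exists, is unique, and satisfies
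\begin{equation}\label{est1}
\tn u\le C(M^{-1/2}+h)\|f\|,\qquad\|u(\rho)\|\le C(M^{-1/2}+h)^2\|f\|\quad(\rho\in J_j).
\end{equation}
By Cauchy--Schwarz,
\[
M^{1/2}\int_{J_j}\phi\|u(\rho)\|\,d\rho\le C(|J_j|/h)^{1/2}\tn u .
\]
Off the layers we have $\phi=1$, and we use $(Mh+h^{-1})\int_\Omega|u|^2\le C\tn u^2$ together with
\[
M^{1/2}(Mh+h^{-1})^{-1/2}(M^{-1/2}+h)\le2h^{1/2}.
\]
Altogether,
\begin{equation}\label{est2}
\begin{aligned}
M^{1/2}\int_{J_m}\phi\|u(\rho)\|\,d\rho&\le C(M^{-1/2}+h)\|f\|,\\
M^{1/2}\int_{[-\ell/2,\ell/2]\setminus J_m}\phi\|u(\rho)\|\,d\rho&\le Ch^{1/2}\|f\|.
\end{aligned}
\end{equation}

\smallskip
\noindent{\bf Step 2. Bounded $\lambda$.}
In this step the errors are uniform for bounded $\lambda$. The solution of \eqref{lin0} satisfies $\|v\|_{H^1(\Sigma)}\le C\|f\|$. Fix a cutoff $\chi_0(\rho)$ equal to one on $|\rho|\le\ell/4$ and supported in $|\rho|<\ell/2$. Define $\tilde v$ to be $v_j$ on $J_j$, affine in $\rho$ on the gaps, $\chi_0v_1e^{\rho/h}$ for $\rho<0$, and $\chi_0v_me^{-(\rho-\rho_+)/h}$ for $\rho>\rho_+$.

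Let $\xi$ be a test function, and let $\xi_j$ be its $w$-weighted average in $\rho$ over $J_j$. Then $\|\xi_j\|_{H^1(\Sigma)}\le C\tn\xi$, and $\xi=\xi_j+O(h\tn\xi)$ in $L^2(\Sigma)$ on $J_j$. The Jacobian and the metric of $\Sigma_\rho$ differ from those of $\Sigma$ by $O(|\rho|)$. Up to errors $o(1)\|f\|\tn\xi$, the contributions to $B_\lambda(\tilde v,\xi)$ are as follows, where a bar denotes complex conjugation.
\begin{itemize}
\item The layer $J_j$ gives $p_j\int_\Sigma(\lambda v_j\bar\xi_j+d_I\nabla_\Sigma v_j\cdot\nabla_\Sigma\bar\xi_j)$.
\item The $j$th gap gives $g_j\int_\Sigma(v_{j+1}-v_j)(\bar\xi_{j+1}-\bar\xi_j)$.
\item The two outer regions give $d_I\int_\Sigma v_1\bar\xi_1$ and $d_I\int_\Sigma v_m\bar\xi_m$, after an integration by parts in $\rho$.
\end{itemize}
Off the layers, the term with $\lambda$ and the tangential term are among the errors, because $w=h$ there. By \eqref{lin0}, the sum of the contributions equals $\int_\Omega\sum_je_jf_j\bar\xi$ up to the same error. Taking $\xi=u-\tilde v$ gives $\tn{u-\tilde v}=o(1)\|f\|$. Hence
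\begin{equation}\label{est3}
\sup_{\rho\in J_j}\|u(\rho)-v_j\|=o(1)\|f\|,\qquad1\le j\le m .
\end{equation}

\smallskip
\noindent{\bf Step 3. Tangential derivatives and the function $z$.}
Call a quantity negligible if it is $O((|\lambda|+h^{-2})^{-k})\|f\|$ for every $k$. On $\{|\rho|>\ell/16\}$ we have $(\lambda+d_Ih^{-2}-d_I\Delta)u=0$. Iterating Caccioppoli's inequality and using elliptic regularity, we find that $u$ is negligible in every Sobolev norm on $\{|\rho|>\ell/8\}$.

The operator $A=(1-\Delta_\Sigma)^{i/2}$ commutes with the radial operator in \eqref{lin}. So $A(\chi_0u)$ solves the first equation of \eqref{lin} with data $Af$, plus a negligible source supported where $\nabla\chi_0\ne0$. The response to that source is negligible in the norm $\tn\cdot$. Therefore \eqref{est1}, \eqref{est2} and \eqref{est3} hold for $\chi_0u$ with $H^i(\Sigma)$ in place of $L^2(\Sigma)$. Up to a negligible term,
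\[
z(\rho)=-\theta\int_{-\ell/2}^{\ell/2}\Lambda_{\rho\rho'}(\lambda)\big[(\chi_0\phi u)(\rho')\big]\,d\rho' .
\]
Lemma \ref{Lam}, \eqref{est1} and \eqref{est2} now give $\|\K_h(\lambda)\|\le C(M^{-1/2}+h^{1/2})$. For bounded $\lambda$, \eqref{layers}, \eqref{est2}, \eqref{est3} and the continuity in Lemma \ref{Lam} give $\K_h\to\K_0$. This proves \eqref{conv}.

\smallskip
\noindent{\bf Step 4. Conclusion.}
Summing \eqref{conv} over the Fourier modes in time gives convergence on $C([0,1];H^\sigma)$. So Lemma \ref{persist} applies. The solution on the layers extends to $\Omega$ through \eqref{lin}, and so do solutions of the linearized problem. On the supports of the $e_j$ we have $u>0$. Elsewhere $u$ solves a linear equation whose potential $-d_Ih^{-2}\chi$ is nonpositive. The strong maximum principle and periodicity give $u>0$ everywhere. This proves (i).

For (ii), note that
\[
hQ_\zeta(u)=d_I\E(u)-\sum_{j<m}p_jb_j(\zeta+a_j)\int_\Omega e_ju^2 .
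\]
Let $u_j=u(\rho_j)$ and $u_0=u_{m+1}=0$. By \eqref{poinc}, $\int_\Omega e_ju^2=\int_\Sigma u_j^2+o(1)\E(u)$. Minimizing the energy along normal lines, between consecutive $\rho_j$ and in the two outer regions, gives
\[
d_I\E(u)\ge(1-o(1))\int_\Sigma\sum_{j=0}^mg_j(u_{j+1}-u_j)^2 .
\]
If $q_\zeta$ is positive definite, its second sum is at most $1-c'$ times its first sum, for some $c'\in(0,1)$. This proves the first claim. For the second, take $\tilde v$ as in Step 2 with constant $v_j$; then $hQ_\zeta(\tilde v)\to|\Sigma|q_\zeta(v)$.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

\begin{prop}\label{P}
Let $n_0\ge1$ and $z_*\in\{1/2,5/4\}$. There are a choice of $\ell$ and a symmetric chain with $\bar\kappa<1/100$, $|\tau-1|<1/10$ and all $a_j\le1$, which has $n_0$ stable cycles with distinct $z$-components, up to time translation, and with all $v_j>0$. If $z_*=5/4$, then $q_{6/5}$ is positive definite. If $z_*=1/2$, then $q_\tau$ takes a negative value.
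\end{prop}

\begin{proof}
We build the chain in five steps. Each step fixes its parameters before the next one begins.

\smallskip
\noindent{\bf Step 1. A weakly nonlinear oscillator.}
The last four members of the chain will be linear:
\begin{equation}\label{filter}
\D v_j=\alpha(v_{j-1}-v_j),\qquad m-3\le j\le m .
\end{equation}
They give $z=\tau+T(\partial_t)v_{m-4}$, where
\begin{equation}\label{T}
T(\lambda)=-\theta\kappa\Lambda(\lambda)\big(1+\alpha^{-1}(\lambda-d_I\Delta_\Sigma)\big)^{-4}.
\end{equation}
For the moment we close the loop by $v_{m-4}=F(z)$, where
\begin{equation}\label{F}
\frac1{F(z)}=\int_0^\infty e^{-sz}(1+\eps\eta(s))\,ds,\qquad\eta\in C_c^\infty(0,\infty).
\end{equation}
On $[1/8,2]$ we have $F=z+\eps f+O(\eps^2)$ with all derivatives, where $f(z)=-z^2\int_0^\infty e^{-sz}\eta(s)\,ds$. Such functions $f$ are dense in $C^2[1/8,2]$, because their closure contains $z^2e^{-kz}$ for all integers $k\ge1$. Put
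\[
M_0(B)=\frac1\pi\int_0^{2\pi}f(1+B\cos t)\cos t\,dt .
\]
For the function $(z-1)^{2k+1}$ this integral is a positive multiple of $B^{2k+1}$. So we can choose $\eta$ such that $M_0$ has $n_0$ zeros in $(1/2,3/4)$ at which $M_0'<0$.

Take $\ell,\alpha,\kappa$ far along the sequence of Proposition \ref{osc} in the Appendix, with the associated $\omega,\psi,\psi^*,\mu$. Set $\tau=1+\theta\bar\kappa$, so that the bounds on $\bar\kappa$ and $\tau$ hold. For $\eps=0$ the equation
\begin{equation}\label{loop}
z=\tau+T(\omega\partial_t)F(z)
\end{equation}
has the solutions $z_B=1+\re(Be^{it}\psi)$, $B\in\mathbb C$. The operator $\Id-T(\omega\partial_t)$ has this two-dimensional kernel and is invertible on the spectral complement.

Replace $\omega$ by $\omega+\eps\omega_1$, solve on the complement, and apply $\psi^*$ to the first Fourier coefficient. After division by $\eps$, the reduced equation is
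\[
i\omega_1B=\mathcal M(B)+O(\eps),\qquad\mathcal M(B)=\frac{\alpha}{\pi\mu}\,\psi^*\!\int_0^{2\pi}f(z_B)e^{-it}dt .
\]
Along the sequence, $\alpha^{-1}\mathcal M\to\mu_0^{-1}M_0$ in $C^1[1/2,3/4]$, and $\re\mu_0^{-1}>0$. We may therefore fix $\ell,\alpha,\kappa$ so that $\re\mathcal M$ has $n_0$ zeros $B\in(1/2,3/4)$ with $\re\mathcal M'(B)<0$. The implicit function theorem, in the real unknowns $(B,\omega_1)$, gives $n_0$ periodic solutions for small $\eps>0$.

These are stable cycles. For $\eps=0$, the only characteristic value in the half-strip is $0$, with multiplicity two. For small $\eps$, the same reduction turns $\Id-L(\lambda)$ near $0$, up to an invertible factor, into the $2\times2$ matrix
\[
\lambda\,\Id-\eps\big(d\mathcal M(B)-i\omega_1\big)+O(\eps^2+|\lambda|^2).
\]
Here $(B,\omega_1)$ solves the reduced equation at $\eps=0$, and $d\mathcal M(B)-i\omega_1$ is a real-linear map of $\mathbb C$. Since $\mathcal M$ commutes with rotations, this map kills $iB$, and its other eigenvalue is $\re\mathcal M'(B)$. One characteristic value is $0$ by translation invariance, and the other is $\eps\re\mathcal M'(B)+o(\eps)<0$.

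Fix such an $\eps$, so small that $1+\eps\eta>0$ and the function $\hat a=-\eps\eta'/(1+\eps\eta)$ satisfies $|\hat a|\le1$. Since $\psi$ is close to $1$, we may assume that each of the $n_0$ cycles satisfies
\begin{equation}\label{range}
1/8<z<2,\qquad\max z>5/4 .
\end{equation}

\smallskip
\noindent{\bf Step 2. Two sinks sustained by the oscillation.}
We append the equations
\begin{equation}\label{seed}
\D v_1=v_2-v_1+bv_1(z-z_*-v_1),\qquad\D v_2=v_1-v_2,
\end{equation}
which do not yet act on $z$. Let $z$ be one of the cycles, with period $t_0$. The linearization of \eqref{seed} at $v=0$ is cooperative and irreducible. Let $\xi$ be its solution with $\xi(0)=(0,1)$. Then $\xi_1\ge0$ and $\xi_2\ge e^{-t}$.

By \eqref{range}, $z-z_*\ge c>0$ on a cylinder in $(0,t_0)\times\Sigma$. There $\xi_1$ dominates the solution of $\D\xi'=e^{-t_0}+(bc-1)\xi'$ with zero data on the parabolic boundary. This solution tends to infinity as $b\to\infty$. The second equation then gives $\min_\Sigma\xi_2(t_0)>1$ for large $b$. Fix such a $b$ for all $n_0$ cycles. The principal Floquet multiplier then exceeds one.

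A small multiple of the principal periodic eigenfunction is a subsolution of \eqref{seed}, and $(2,2)$ is a supersolution. So \eqref{seed} has a positive $t_0$-periodic solution $(v_1,v_2)$. It is a strict supersolution of the linearization at itself, with excess $(bv_1^2,0)$. By the Krein--Rutman theorem all multipliers of that linearization lie in the open unit disk. The system \eqref{loop}, \eqref{seed} is triangular, so it has $n_0$ stable cycles. We write it in the form \eqref{fp}, with $X=(z,v_1,v_2)$, by inverting $1+\D$ in \eqref{seed}.

\smallskip
\noindent{\bf Step 3. Producing $F(z)$ from $v_2$.}
For $Y>0$ and $v>0$ consider the logistic equation
\[
V'(s)=V\big(z+\hat a(Y-s)-V\big),\qquad V(0)=v .
\]
It is linear in $1/V$, and
\[
\frac1{V(Y)}=\frac{e^{-Yz}(1+\eps\eta(Y))}{v}+\int_0^Ye^{-sz}(1+\eps\eta(s))\,ds .
\]
By \eqref{F}, $V(Y)\to F(z)$ as $Y\to\infty$, with all derivatives in $(v,z)$, on compact subsets of $(0,\infty)^2$. The implicit Euler scheme with step $\delta=Y/(m-6)$ is $V_2=v$ and
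\begin{equation}\label{euler}
0=V_{j-1}-V_j+\delta V_j(z+a_j-V_j),\qquad3\le j\le m-4,
\end{equation}
where $a_j=\hat a(Y-(j-2)\delta)$ and $V_j$ is the positive root. For fixed $Y$, the scheme and its variational equations converge as $\delta\to0$. Thus $V_{m-4}(v,z)\to V(Y)$ with all derivatives on compact sets, and the derivatives of all the $V_j$ are bounded uniformly in $\delta$.

Take $Y$ large and then $\delta<1/3$ small. By Lemma \ref{persist}, the stable cycles survive when $F(z)$ is replaced by $V_{m-4}(v_2,z)$. We may also assume that along each cycle
\begin{equation}\label{small}
\text{multiplication by }\delta(z+a_j-2V_j)\text{ has norm}\le\tfrac14\text{ on }H^\sigma\text{ and }H^{\sigma-1}.
\end{equation}

\smallskip
\noindent{\bf Step 4. Making the relations \eqref{euler} dynamic.}
For a new small parameter $\eps'$, replace \eqref{euler} by
\begin{equation}\label{fast}
\eps'\D v_j=v_{j-1}-v_j+\delta v_j(z+a_j-v_j),\qquad3\le j\le m-4 .
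\end{equation}
Let $R(\lambda)=\big(1+\eps'(\lambda+\omega\partial_t-d_I\Delta_\Sigma)\big)^{-1}$. For periodic functions, \eqref{fast} reads
\[
v_j=R(0)\big[v_{j-1}+\delta v_j(z+a_j-v_j)\big].
\]
For $\re\lambda>-\nu$, the symbol of $R$ in Fourier series and spherical harmonics shows the following.
\begin{itemize}
\item On $H^\sigma$ and $H^{\sigma-1}$, $\|R\|\le4/3$, and $\partial_\omega R=-\eps'\partial_tR^2$ is bounded uniformly in $\eps'$ for bounded $\lambda$.
\item As maps $H^\sigma\to H^{\sigma-1}$, both $R-\Id$ and $\partial_\omega R$ are $O(\sqrt{\eps'})$ for bounded $\lambda$.
\end{itemize}
By \eqref{small}, the contraction principle determines $v_3,\dots,v_{m-4}$ successively as functions of $(X,\omega)$, on a neighborhood of the cycle that is independent of $\eps'$. These functions are bounded in $C^1$ with values in $H^\sigma$. The linearized equations, with $R(\lambda)$ in place of $R(0)$, are uniquely solved by Neumann series, with bounds uniform in $\lambda$.

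Subtract the corresponding equations for $\eps'=0$ and use \eqref{small} on $H^{\sigma-1}$. It follows that $v_j\to V_j(v_2,z)$ in $C^1$ with values in $H^{\sigma-1}$. The linearized solution operators converge as maps $H^\sigma\to H^{\sigma-1}$, uniformly for bounded $\lambda$.

The function $v_{m-4}$ acts on $X$ only through $T$. By Lemma \ref{Lam}, $T(\lambda+\omega\partial_t)$ and its $\omega$-derivative map $H^{\sigma-1}$ boundedly into $H^\sigma$, and the norm of $T(\lambda+\omega\partial_t)$ tends to zero as $\re\lambda\to\infty$. So the hypotheses of Lemma \ref{persist} hold after $v_3,\dots,v_m$ are eliminated.

Fix a small $\eps'$. Equations \eqref{seed}, \eqref{fast} and \eqref{filter} form a chain \eqref{chain} with $n_0$ stable cycles. All $v_j$ are positive: for $j\le m-4$ by uniform convergence, and for the others by the maximum principle. This chain has $a_1=-z_*$ and $a_j\le1$ for all $j$ (take $a_j=0$ where $b_j=0$). Its couplings satisfy
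\[
\alpha_1^-=0,\quad\alpha_1^+=1,\qquad\alpha_j^->0,\quad\alpha_j^+=0\quad(j\ge2).
\]

Let $\mathbf A(\zeta)$ be the matrix of the right-hand side of the $v$-equations, linearized at $v=0$ with $z\equiv\zeta\le2$. It is block triangular. Its first diagonal block is
\[
\begin{pmatrix}-1+b(\zeta-z_*)&1\\1&-1\end{pmatrix},
\]
and the other diagonal entries are negative, since $\delta<1/3$. Hence the spectral bound of $\mathbf A(\zeta)$ has the sign of $\zeta-z_*$.

\smallskip
\noindent{\bf Step 5. Symmetrization.}
Replace $\alpha_j^+$, $2\le j\le m$, by a small number $\eps''>0$. Define
\[
p_m=\frac{d_I}{\alpha_m^+},\qquad p_j=\frac{p_{j+1}\alpha_{j+1}^-}{\alpha_j^+}\quad(j<m),\qquad g_j=p_j\alpha_j^+,
\]
and replace $\alpha_1^-$ by $d_I/p_1$. The new chain is symmetric, and $\alpha_1^-\to0$ as $\eps''\to0$.

Write the chain in the form \eqref{fp}, with $X=(z,v_1,\dots,v_m)$, by inverting $1+\D$ in each $v$-equation and substituting the result for $v_m$ into the equation for $z$. By Lemma \ref{Lam}, $\K$ is compact and $O((1+|\lambda|)^{-1/2})$. Only $\F$ depends on $\eps''$. So Lemma \ref{persist} preserves the $n_0$ positive stable cycles.

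The signs of the spectral bounds of $\mathbf A(6/5)$ and $\mathbf A(\tau)$ are also preserved. The matrix ${\rm diag}(p_j)\mathbf A(\zeta)$ is now symmetric, with quadratic form $-q_\zeta$. Since $6/5<5/4$ and $\tau>1/2$, the assertions about $q_\zeta$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the chain of Proposition \ref{P} with $z_*=5/4$, and the coefficients \eqref{coeff}.

\smallskip
\noindent{\bf Step 1. The choice of $h$.}
Let $O$ be the interior of $\{\chi=1\}$ in $\Omega$. Let $W=1$ on $\Omega\setminus O$, and let $W$ solve
\[
\Delta W=\frac{W}{2h^2}\ \text{ in }O,\qquad W=1\ \text{ on }\partial O\cap\Omega,\qquad\partial_{\vec n}W=0\ \text{ on }\partial\Omega .
\]
Then $0<W\le1$. Comparing its energy with that of a cutoff of width $h$ gives $\int_OW^2=O(h)$. By \eqref{layers}, $\overline{\phi W}\to\bar\kappa<1/100$. Fix $h$ so small that Lemma \ref{thin} applies to all $n_0$ cycles and to $\zeta=6/5$, that the resulting orbits are distinct, and that
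\begin{equation}\label{W}
\overline W\le\overline{\phi W}\le1/50 .
\end{equation}

\smallskip
\noindent{\bf Step 2. Positive rates.}
Put
\[
a=a_h,\qquad\beta=\beta_h+\eps_1(1-\chi)+\eps_2,\qquad0<\eps_2\le\eps_1 .
\]
In the variables $(S-K,I)$, system \eqref{uz} is a semilinear parabolic system with smooth coefficients, independent of $K$. For small $\eps_1$, and all $\eps_2\le\eps_1$, it therefore still has $n_0$ distinct stable cycles with $u>0$, bounded uniformly in $\eps_2$. By Lemma \ref{thin}(ii) and \eqref{poinc}, $Q_{6/5}$ remains positive definite. Fix $\eps_1$.

Define $\gamma$ and $N$ by \eqref{change}. On $0\le\rho\le\rho_+$ we have $\beta\ge\eps_1$. Elsewhere $\phi=1$ and $a\le0$. So we can fix $K>0$, independently of $\eps_2$, such that $\gamma>0$ on $\overline\Omega$ and $S>0$ along the cycles. This proves (ii), and it shows that $l^*>K+6/5$.

\smallskip
\noindent{\bf Step 3. The inequality $\Rz<\Rl$.}
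Let $l=K+\zeta\ge l^*$, so that $\zeta>6/5$, and write $U^l=\phi u$. By \eqref{logistic} and \eqref{change},
\[
d_I\nabla\cdot(\phi^2\nabla u)+\phi^2u\big(a+\beta(\zeta-\phi u)\big)=0 .
\]
Since all $a_j\le1$, we have $a\le\beta$. As $\phi\ge1$, the maximum principle gives $u\le\zeta+1$.

In $O$ the equation is $d_I\Delta u=u\big(d_Ih^{-2}-\eps_2(\zeta-u)\big)$. Put
\[
Z=\frac{d_I}{2h^2\eps_2},\qquad\tilde u=u-(\zeta-Z)_+ .
\]
Where $\tilde u>0$ we have $\zeta-u\le Z$, and hence $\Delta\tilde u\ge\tilde u/(2h^2)$ in $O\cap\{\tilde u>0\}$. Also $\tilde u\le\min\{\zeta,Z\}+1$ in $\Omega$. By comparison,
\[
\tilde u\le(\min\{\zeta,Z\}+1)\,W\quad\text{in }\Omega .
\]

If $\zeta\le Z$, this and \eqref{W} give
\[
\overline{\zeta-\phi u}\ge\zeta-\frac{\zeta+1}{50}>1.15 .
\]
If $\zeta>Z$, then $\zeta-\phi u\ge Z-(Z+1)W$ in $O$. Outside $O$ we have $W=1$ and $\zeta-\phi u=l-U^l-K>-K$. Hence
\[
\overline{\zeta-\phi u}\ge Z-\frac{Z+1}{50}-K,
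\]
which exceeds $2$ once $\eps_2$ is small. Fix such an $\eps_2$. Then
\[
\inf_{l\ge l^*}\overline{(l-U^l)}\ge K+1.15>K+\tau=\frac N{|\Omega|},
\]
which is (i). The scaling $(S,I,\beta,N)\mapsto(cS,cI,\beta/c,cN)$ preserves \eqref{sis}, $\Rz$ and $\Rl$. It gives the prescribed value of $N$.

\smallskip
\noindent{\bf Step 4. Robustness.}
The inequality $\Rz<1$ and the stable cycles persist under small perturbations. Suppose that parameters converging to ours admit EE solutions. For an EE, $d_SS+d_II$ is a constant at most $\max\{d_S,d_I\}N/|\Omega|$. By elliptic estimates a subsequence converges to an equilibrium for our parameters, which must be the disease-free one. A further subsequence of $I/\|I\|_\infty$ converges to a positive solution of
\[
d_I\Delta\varphi+\big(\beta N/|\Omega|-\gamma\big)\varphi=0 .
\]
This forces $\Rz=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
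Take $z_*=1/2$ in Proposition \ref{P}. By Lemma \ref{thin}(ii), $Q_\tau$ takes a negative value for small $h$. This remains true when $\beta_h$ is perturbed as in Step 2 of the preceding proof. That step gives positive rates and $n_0$ positive stable cycles, now with $N/|\Omega|=K+\tau>l^*$. Thus $\Rz>1$. The same scaling gives the prescribed $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $d_S=d_I$, then (b)--(d) follow from the theorem of Deng and Wu \cite{DW} recalled in the Introduction. If $d_S\ne d_I$, Theorem \ref{T1} disproves (b) and (c), and Theorem \ref{T2} disproves (d).
\end{proof}

\section{Appendix}

We choose the parameters of the operator $T$ in \eqref{T}. This is the only place where $\theta\ne0$ is used. Let $\Pi$ denote the mean over $\Sigma$.

\begin{prop}\label{osc}
There are a number $\mu_0$ with $\re\mu_0>0$ and a sequence of positive triples $(\ell,\alpha,\kappa)$, with $\bar\kappa\to0$, along which the following hold.
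\begin{itemize}
\item[\rm(i)] For some $\omega>0$, the only points of $\{\re\lambda\ge0\}$ at which $\Id-T(\lambda)$ is not invertible are $\pm i\omega$.
\item[\rm(ii)] The eigenvalue $1$ of $T(i\omega)$ is algebraically simple. Its right and left eigenvectors can be normalized so that $\psi^*\psi=1$, $\|\psi-1\|_{C(\Sigma)}\to0$ and $\|\psi^*-\Pi\|_{C(\Sigma)^*}\to0$.
\item[\rm(iii)] $\mu:=-\alpha\,\psi^*T'(i\omega)\psi\to\mu_0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $T=-\theta\kappa\Lambda H$, where $H(\lambda)=\big(1+\alpha^{-1}(\lambda-d_I\Delta_\Sigma)\big)^{-4}$. We first find numbers $G>0$ with $|\Sigma|/G\to0$, and an exponent $q\in\{1/2,1\}$, such that
\begin{equation}\label{limit}
G^{-1}\Lambda(\alpha\lambda)H(\alpha\lambda)\to\lambda^q(1+\lambda)^{-4}\,\Pi .
\end{equation}
The convergence will hold in the operator norm of $L^2(\Sigma)$, uniformly on $\re\lambda\ge0$. It will also hold in the operator norm of $C(\Sigma)$, uniformly near each nonzero point of the imaginary axis.

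Let $n=1$, and let $\ell_1,\ell_2$ be the distances from $x_0$ to the ends of $\Omega$. Then
\[
\Lambda(\lambda)=\frac{k}{\tanh k\ell_1+\tanh k\ell_2},\qquad k=\sqrt{\lambda/d_S}.
\]
Keep $\ell$ fixed and let $\alpha\to\infty$. Then \eqref{limit} holds with $q=1/2$ and $G=\frac12\sqrt{\alpha/d_S}$. Uniformity near $0$ and $\infty$ follows from Lemma \ref{Lam}.

Let $n\ge2$. Take $\alpha=1$, $q=1$ and $\ell\to0$. Let $\Gamma$ be the fundamental solution of $-d_S\Delta$. For $x\in\Sigma$,
\[
\int_\Sigma\Gamma(x-y)\,dy=G:=\begin{cases}\ell\log(1/\ell)/d_S,&n=2,\\ \ell/((n-2)d_S),&n\ge3,\end{cases}
\]
and $|\Sigma|/G\to0$. As $x,y\to x_0$, the kernel of $\lambda(\lambda-d_S\Delta)^{-1}$ is $\lambda\Gamma(x-y)+o(\Gamma(x-y))$, locally uniformly in $\mathcal S_\nu$. By Schur's test, $G^{-1}\Lambda(\lambda)$ is bounded on $L^2(\Sigma)$ and on $C(\Sigma)$, and $G^{-1}\Lambda(\lambda)1\to\lambda$ uniformly on $\Sigma$.

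Rescaling $\Sigma$ to the unit sphere, whose heat semigroup converges exponentially to $\Pi$, gives $H(\lambda)\to(1+\lambda)^{-4}\Pi$ in both norms. This proves \eqref{limit} for bounded $\lambda$. For $\re\lambda\ge0$, the spectral theorem gives, on $L^2(\Sigma)$,
\[
\|\Lambda(\lambda)\|\le(1+|\lambda|)\|\Lambda(1)\|\le C(1+|\lambda|)G,\qquad\|H(\lambda)\|\le|1+\lambda|^{-4}.
\]
These bounds control large $\lambda$.

Put $c=\theta\kappa G$ and consider the limiting equation
\begin{equation}\label{char}
1+c\,\lambda^q(1+\lambda)^{-4}=0 .
\end{equation}
For $\lambda=is$, $s>0$, the argument of $\lambda^q(1+\lambda)^{-4}$ is $q\pi/2-4\arctan s$. It decreases from $q\pi/2$ to $q\pi/2-2\pi$, passing once through $0$ and once through $-\pi$. So there is exactly one number $c_0$ with the sign of $\theta$ for which \eqref{char} has roots on the imaginary axis. These roots are $\pm is_0$ for a single $s_0>0$.

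For $c$ strictly between $0$ and $c_0$, no root can enter the right half-plane through the axis or from infinity, so there is none. By Hurwitz's theorem there is no root with $\re\lambda>0$ for $c=c_0$ either. The logarithmic derivative of $\lambda^q(1+\lambda)^{-4}$ at $is_0$ is $-\mu_0$, where
\[
\mu_0=\frac4{1+is_0}-\frac q{is_0},\qquad\re\mu_0=\frac4{1+s_0^2}>0 .
\]
Thus the roots $\pm is_0$ are simple, and they cross the axis transversally as $c$ varies.

By \eqref{limit}, for $\lambda$ near $is_0$ and $c$ near $c_0$, the operator $T(\alpha\lambda)$ has a simple eigenvalue that converges, with its derivatives, to $-c\lambda^q(1+\lambda)^{-4}$. Its spectral projection tends to $\Pi$, and the rest of the spectrum tends to $0$. By transversality there are real numbers $c\to c_0$ and $s\to s_0$ for which this eigenvalue equals $1$ at $\lambda=is$. By Rouch\'e's theorem it equals $1$ nowhere else nearby. Away from $\pm is_0$, invertibility on $\re\lambda\ge0$ follows from \eqref{limit}.

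Taking $\omega=\alpha s$ and $\kappa=c/(\theta G)>0$ gives (i)--(iii). Finally, $\bar\kappa=c|\Sigma|/(\theta G|\Omega|)\to0$.
\end{proof}

\end{document}
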